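\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newtheorem*{finalremarks}{Final Remarks}

\newcommand{\bz}{\mathbb Z}
\newcommand{\mb}{\bar\mu}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ca}{\mathcal A}

\begin{document}

\title[Milnor's higher order linking numbers]{A geometric interpretation of\\ Milnor's higher order linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Milnor invariant of length $r$ of a link in the $3$-sphere is expressed in terms of the intersections of Seifert surfaces and higher order surfaces of weight at most $r/2$, with no assumption on the shorter invariants. This extends the formula of Mellor and Melvin for $r=3$. The bound $r/2$ is sharp, the triple points in the formula can always be eliminated, and for based links there is an exact integer version.
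\end{abstract}

\maketitle

\section{Introduction}

Let $L=L_1\cup\dots\cup L_\ell$ be an oriented link in $S^3$. Milnor \cite{milnor} showed that every nilpotent quotient of its group is generated by meridians $m_1,\dots,m_\ell$, one for each component. Given a sequence $I=i_1\cdots i_r$ with $r\ge2$, write the longitude $l_{i_r}$ as a word in these meridians in a sufficiently deep quotient, and substitute $1+h_i$ for $m_i$, where the $h_i$ are noncommuting variables. The coefficient of $h_{i_1}\cdots h_{i_{r-1}}$ in the resulting Magnus expansion is denoted $\mu_I$. Let $\delta$ be the greatest common divisor of the $\mu_J$, where $J$ is obtained from $I$ by deleting at least one index and permuting the rest cyclically. Then
$$
\mb_I=\mu_I\pmod\delta
$$
is independent of all choices. (Paths are multiplied from left to right, and meridians link their components positively.)

Porter \cite{porter} and Turaev \cite{turaev} identified $\mb_I$ with a Massey product modulo $\delta$. Cochran \cite{cochran} computed the first nonvanishing invariants geometrically, by intersecting Seifert surfaces, spanning the intersection curves by new surfaces, and repeating; see also \cite{hain,hkt}. For $r=3$, Mellor and Melvin \cite{mm} removed the vanishing hypothesis. They proved that
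$$
\mb_{ijk}\equiv m_{ijk}(F)-t_{ijk}(F)\pmod\delta
$$
for arbitrary Seifert surfaces $F$, where $t$ counts triple points and $m$ records the order in which the components pierce the surfaces. They also showed that either term can be made to vanish, and asked for an extension to longer sequences, pointing to the choice of higher order surfaces as the difficulty.

Since then, Davis, Nagel, Orson and Powell \cite{dnop} have refined the indeterminacy for $r=3$ and used it to decide when two links have homeomorphic systems of Seifert surfaces. For general $r$, Friedman, Gadish, Koytcheff, Sinha and Walter \cite{fgksw} have extracted from the bar construction an invariant, computable with iterated surfaces, which among other things determines Milnor's invariants up to units.

This note extends the Mellor--Melvin formula to every link and every sequence $I$. The surfaces are allowed to meet the link, and only those of weight at most $r/2$ are used. We determine exactly which surfaces are needed, and we lift the formula to the integers. Two ideas in the proof are borrowed. The passage from a defining system for a Massey product to a unipotent representation is due to Dwyer \cite{dwyer}. The use of the symmetry of linking numbers to halve the weight appears, for the first nonvanishing invariants, in Cochran's work \cite{cochran}; compare also \cite{io}.

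\begin{remarks}
(1) It is enough to treat distinct indices. Let $K=K_1\cup\dots\cup K_r$, where $K_s$ is a zero-framed parallel of $L_{i_s}$. Milnor's theorem on parallels \cite[Theorem 7]{milnor} says that $\mb_I(L)=\mb_{1\cdots r}(K)$, with the same $\delta$. From now on we work with an arbitrary $r$-component link $K$ and the sequence $1\cdots r$.

(2) For a commutative ring $R$, let $\ca$ be the free associative $R$-algebra on $h_1,\dots,h_r$ modulo all monomials with a repeated variable. Write $h_J$ for the monomial indexed by a sequence $J$, and $u[J]$ for its coefficient in $u\in\ca$. Then $(uv)[J]=\sum u[A]\,v[B]$, summed over factorizations $J=AB$ with empty factors allowed. If $A$ and $B$ share an index, then $h_Auh_B=0$ for all $u$. In particular $(1+nh_A)^{-1}=1-nh_A$.
\end{remarks}

\section{The formula for $\mb_I$}

Place the indices $1,\dots,r$ around a circle. An \emph{interval} $J$ is a sequence of cyclically consecutive indices whose length, or \emph{weight}, satisfies $1\le|J|\le r-1$. The remaining indices form an interval $J^c$. Unless stated otherwise, the factors in a factorization $J=AB$ are nonempty.

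A family of intervals is \emph{hereditary} if it contains all subintervals of its members. A \emph{polarization} is a hereditary family containing exactly one of $J$ and $J^c$ for each $J$. The main example is the \emph{balanced} polarization, which consists of the intervals of weight less than $r/2$ together with those of weight exactly $r/2$ that do not contain $r$.

Set $R=\bz/\delta\bz$. By a \emph{surface} we mean a piecewise linear $2$-chain with coefficients in $R$. Thus sheets carry multiplicities, and $\delta$ sheets may merge along an arc. Normal vectors are given by the right hand rule. The curve $F\cap G$ is oriented by the cross product $n_F\times n_G$ of the normals, and a point of $c\cap F$ is positive if the curve $c$ crosses $F$ in the direction $n_F$. Write $c\cdot F$ for the total count. The signs of the triple points $(F\cap G)\cap H$ are unchanged by cyclic permutation of $F,G,H$, and
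\begin{equation}\label{leibniz}
\partial(F\cap G)=\partial G\cap F-\partial F\cap G .
\end{equation}

Choose basepoints $p_s\in K_s$, and consider surfaces $F_J$ labelled by the members of a hereditary family $S$. General position is required only where the indices are disjoint. That is, surfaces with pairwise disjoint labels, together with the components whose indices occur in none of those labels, must meet as generic linear chains do, and $p_s\notin F_J$ for $s\notin J$.

A generic path spells a \emph{word} in $\ca$, namely the ordered product of one factor $1+nh_J$ for each crossing of $F_J$ with intersection number $n$. Simultaneous crossings of surfaces with overlapping labels give commuting factors. Let $w_s(x)$ be the word spelled by $K_s$ from $p_s$ to $x$, using only the $F_J$ with $s\notin J$, and let $w_s$ be the word spelled by all of $K_s$. Define $K_s^J$ to be the $1$-chain carried by $K_s$ whose multiplicity at $x$ is
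$$
\bigl(w_s(x)^{-1}h_s\,w_s(x)\bigr)[J].
$$
It is zero unless $s\in J$. Now put
\begin{equation}\label{cdef}
c_J=\sum_{s\in J}K_s^J-\sum_{J=AB}F_A\cap F_B .
\end{equation}
This chain involves only surfaces labelled by proper subintervals of $J$. We call $F=\{F_J\}$ a \emph{system} for $S$ if
$$
\partial F_J=c_J\qquad\text{for all }J\in S.
$$
In weight one this says $\partial F_s=K_s$, so Seifert surfaces qualify. In weight two, $c_{12}$ consists of the double curves of $F_1$ and $F_2$, closed up by arcs of $K_1$ and $K_2$.

Suppose the circle of indices is cut into three consecutive intervals $A,B,C$, all in $S$. The points of $F_A\cap F_B\cap F_C$ are then called \emph{central} triple points. Set
$$
t(F)=\sum (F_A\cap F_B)\cdot F_C,\qquad
m(F)=\sum_{s=1}^r w_s[\,s+1\,\cdots\,s-1\,],
$$
where the first sum has one term for each such way of cutting the circle.

\begin{example}
Let $\langle A_1|\cdots|A_k\rangle_s$ be the signed number of ways in which $K_s$, starting from $p_s$, passes through $F_{A_1},\dots,F_{A_k}$ in that order. Take $S$ balanced. For $r=3$ we get
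$$
m=\langle1|2\rangle_3+\langle2|3\rangle_1+\langle3|1\rangle_2,\qquad t=\#F_1\cap F_2\cap F_3,
$$
which are the quantities of \cite{mm}. For $r=4$ the only new surfaces are $F_{12}$ and $F_{23}$, and
\begin{align*}
m={}&\langle1|2|3\rangle_4+\langle2|3|4\rangle_1+\langle3|4|1\rangle_2+\langle4|1|2\rangle_3\\
&+\langle12|3\rangle_4+\langle1|23\rangle_4+\langle23|4\rangle_1+\langle4|12\rangle_3,\\
t={}&\#F_{12}\cap F_3\cap F_4+\#F_1\cap F_{23}\cap F_4 .
\end{align*}
For $r=5$ weight two still suffices, and $m-t$ is the sum over the five cyclic permutations of
$$
\langle1|2|3|4\rangle_5+\langle12|3|4\rangle_5+\langle1|23|4\rangle_5+\langle1|2|34\rangle_5+\langle12|34\rangle_5-\#F_{12}\cap F_{34}\cap F_5 .
$$
\end{example}

To obtain integers one must base the link (cf.\ \cite{levine,hl}). Place $K$ in a $3$-ball $Y$ so that $K_s\cap\partial Y=\{p_s\}$, with $p_1,\dots,p_r$ lying in this order on a circle $\Gamma\subset\partial Y$. Any link can be so placed. Join the meridians and longitudes to a common basepoint through one of the two disks of $\partial Y-\Gamma$. By Alexander duality, $H_1(Y-K)$ is free on the meridians and $H_2(Y-K)=0$. Stallings' theorem \cite{stallings} then shows that $\pi_1(Y-K)$ has the same nilpotent quotients as the free group on the meridians. So the $\mu_J$ with distinct indices are well defined integers, lifting the $\mb_J$.

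Let $\Gamma_J$ be the arc of $\Gamma$ that runs through the points $p_s$, $s\in J$, from the first to the last. A \emph{based system} is defined as above, except that $R=\bz$, the surfaces lie in $Y$, and we require
$$
F_J\cap\partial Y\subseteq\Gamma_J,\qquad \partial F_J-c_J\ \text{ is supported in }\Gamma_J .
$$
Finally, for an interval $C=Qs$ with last index $s$, put
$$
e_C(F)=w_s[C^c],\qquad
\lambda_C=\sum_{Q=Q_1\cdots Q_k}(-1)^k\mu_{Q_1s}\cdots\mu_{Q_ks},\qquad
\nu_C=\begin{cases}\mu_{C^cs}&r\in C,\\0&r\notin C.\end{cases}
$$
Thus $\lambda_C$ is the coefficient of $h_Q$ in the Magnus expansion of $l_s^{-1}$, with $\lambda_C=1$ when $|C|=1$. For $|C|\ge2$, both $\lambda_C$ and $\nu_C$ involve only Milnor numbers of length less than $r$.

\begin{thm}
Let $S$ be a polarization. In $(2)$ and $(3)$ assume that $S$ contains all intervals of weight one, as the balanced polarization does for $r\ge3$.

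\smallskip\noindent
$(1)$ Systems for $S$ exist, and their weight one members can be any Seifert surfaces in general position. For every system $F$,
$$
\mb_{1\cdots r}=m(F)-t(F)\quad\text{in }\bz/\delta\bz .
$$

\noindent
$(2)$ There is a system with no central triple points whose weight one members are Seifert surfaces. For this system $\mb_{1\cdots r}=m(F)$.

\smallskip\noindent
$(3)$ There is a system in which $F_J$ misses $K_s$ whenever $s\notin J$. For this system $\mb_{1\cdots r}=-t(F)$.

\smallskip\noindent
$(4)$ Let $T$ be a hereditary family that omits some interval together with its complement. Then there are two links with $\delta=0$, having $\mb_{1\cdots r}=0$ and $\pm1$ respectively, which have identical systems for $T$: an orientation preserving homeomorphism between neighborhoods carries one link and its system to the other.

\smallskip\noindent
$(5)$ For a based link, based systems for $S$ exist, and every one of them satisfies
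$$
\mu_{1\cdots r}=m(F)-t(F)+\sum_{|C|\ge2}\lambda_C\bigl(e_C(F)-\nu_C\bigr)\quad\text{in }\bz .
$$
\end{thm}

By (1), the intersection pattern of the surfaces of weight at most $k$ determines the Milnor invariants of length at most $2k+1$. By (4), it does not determine those of length $2k+2$. More precisely, a hereditary family not covered by (4) contains a polarization, obtained by repeatedly deleting a largest member whose complement is also present. So (1) and (4) together say exactly which families suffice. For $r=3$, part (5) reads $\mu_{123}=m-t-\mu_{12}\mu_{23}$.

The plan of the proof is the following. For the polarization consisting of all intervals that omit $r$, the formula is essentially Milnor's definition. Any other polarization is connected to this one by \emph{exchanges}, in which a surface $F_A$ is traded for $F_{A^c}$. An exchange preserves the formula because linking numbers are symmetric. Triple points are then removed by finger moves, and sharpness comes from placing Brunnian links in a pair of solid tori.

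\section{Proof of the theorem}

The first three lemmas apply both to systems and to based systems. In the based case, $\partial F_A-c_A$ lies in $\Gamma_A$. It therefore misses every $F_B$ with $B$ disjoint from $A$, and can be ignored in all such intersections.

For an interval $J$, let $K_J$ be the corresponding sublink. Let $\ca_J$ be the quotient of $\ca$ by all monomials other than $1$ and the $h_B$ for intervals $B\subseteq J$.

\begin{lemma}\label{holonomy}
Let $F$ be a system for a hereditary family containing $J$. Reading words in the surfaces $F_B$, $B\subseteq J$, defines a homomorphism $\rho_J$ from the group of $K_J$ to the units of $\ca_J$, which sends a meridian of $K_i$ to a conjugate of $1+h_i$. Moreover $w_s[J]=\mu_{Js}$ in $R$ for every $s\notin J$.
\end{lemma}

\begin{proof}
In the based case, the group of $K_J$ means $\pi_1(Y-K_J)$, and homotopies are pushed into the interior of $Y$. Triangulate so that $K$ and the surfaces are subcomplexes. To prove homotopy invariance, it suffices to compute the word spelled by a small loop linking an oriented edge $\sigma$ positively.

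The coefficient of $h_B$ in this word is a sum over factorizations $B=B_1\cdots B_k$. The term with $k=1$ is the multiplicity of $\sigma$ in $\partial F_B$. The terms with $k\ge3$ vanish by general position. A term with $k=2$ arises only if $F_{B_1}$ and $F_{B_2}$ cross along $\sigma$. The loop then reads a cyclic permutation of $aba^{-1}b^{-1}$ in these two surfaces, where $a=1+n_1h_{B_1}$ and $b=1+n_2h_{B_2}$. This contributes $n_1n_2$, which is the multiplicity of $\sigma$ in $F_{B_1}\cap F_{B_2}$.

By \eqref{cdef}, the total is the multiplicity of $\sigma$ in $\sum_iK_i^B$. So the word is $1$ if $\sigma\not\subset K_J$, and it is $1+h_i$ if $\sigma$ is the edge of $K_i$ that starts at $p_i$. This proves the first assertion.

For $s\notin J$, the image of $w_s$ in $\ca_J$ is the word of the loop $K_s$, and so is conjugate to $\rho_J(l_s)$. The image of $\rho_J$ is nilpotent. Hence $\rho_J(l_s)$ is obtained from the Magnus expansion of $l_s$ by substituting $\rho_J(m_i)-1$ for $h_i$, which is zero for $i\notin J$.

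In the based case, the basing paths meet no surfaces until they come close to $p_i$, and there they meet only surfaces whose labels contain $i$. The factors so produced commute with $h_i$. Thus $\rho_J(m_i)=1+h_i$ for $i\in J$, and $\rho_J(l_s)$ is exactly the image of $w_s$. The claim follows.

In the unbased case, $\rho_J(m_i)-1$ is $h_i$ plus a combination of longer monomials containing $h_i$. So the coefficient of $h_B$ in $\rho_J(l_s)$ is $\mu_{Bs}$ plus a combination of the $\mu_{B's}$, where $B'$ is a proper nonempty subsequence of $B$. All of these numbers are divisible by $\delta$, except possibly $\mu_{Js}$. Therefore $\rho_J(l_s)=1+\mu_{Js}h_J$. This element is central, so it equals the image of $w_s$.
\end{proof}

Applying the lemma to all subintervals of $Q$ gives
\begin{equation}\label{inverse}
w_s^{-1}[Q]=\lambda_{Qs}
\end{equation}
whenever $Qs$ is an interval and $Q$ is empty or belongs to the family. In the unbased case $\lambda_C=0$ in $R$ for $|C|\ge2$.

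\begin{lemma}\label{extend}
A system for a hereditary family extends to any larger hereditary family.
\end{lemma}

\begin{proof}
It suffices to construct $F_J$ when surfaces are given for all proper subintervals of $J$. As $x$ passes through $F_B$ with intersection number $n$, the element $N=w_s(x)^{-1}h_sw_s(x)$ changes by
\begin{equation}\label{jump}
N\longmapsto N+n(Nh_B-h_BN).
\end{equation}
Hence
$$
\partial K_s^J=\beta_sp_s+\sum_{J=AB}\bigl(K_s^B\cap F_A-K_s^A\cap F_B\bigr),
\qquad \beta_s=(w_s^{-1}h_sw_s-h_s)[J].
$$
On the other hand, \eqref{leibniz} gives
$$
\partial\sum_{J=AB}F_A\cap F_B=\sum_{J=AB}\bigl(c_B\cap F_A-c_A\cap F_B\bigr).
$$
Expand $c_A$ and $c_B$ by \eqref{cdef}. For each factorization $J=ABC$, the terms $(F_A\cap F_B)\cap F_C$ and $-(F_B\cap F_C)\cap F_A$ cancel. The terms that remain are those appearing in $\sum_s\partial K_s^J$ away from the basepoints. Therefore
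$$
\partial c_J=\sum_{s\in J}\beta_sp_s .
$$

If $|J|=1$ then $\beta_s=0$. Otherwise write $J=J'sJ''$, where $J'$ and $J''$ have length at most $r-2$ and are not both empty. Then $\beta_s=w_s^{-1}[J']\,w_s[J'']$. In the unbased case this vanishes by Lemma~\ref{holonomy}, so $c_J$ is a cycle and bounds a surface $F_J$.

In the based case $\sum\beta_s=0$, since $\partial c_J$ is a boundary. So $c_J+g$ is a cycle for some chain $g$ in $\Gamma_J$, and this cycle meets $\partial Y$ only in $\Gamma_J$. Identify $Y$ with a convex polyhedron, and let $F_J$ be the cone on $c_J+g$ from an interior point.

In either case, $c_J$ lies in components and double curves labelled within $J$. It is therefore already in general position with respect to everything labelled outside $J$, and a small perturbation of $F_J$ fixing its boundary completes the construction.
\end{proof}

This proves the existence statements in (1) and (5). Now define
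$$
\Phi(F)=\sum_C\lambda_C\,e_C(F)-t(F),
$$
summed over all intervals $C$. The terms of the sum with $|C|=1$ add up to $m(F)$. In the unbased case the others vanish, so $\Phi=m-t$.

Let $A$ be a maximal member of a polarization $S$, and put $B=A^c$. Every proper subinterval of $B$ lies in $S$, because its complement properly contains $A$. So $c_B$ is defined. Also $S'=(S-\{A\})\cup\{B\}$ is again a polarization, and $B$ is maximal in it.

\begin{lemma}\label{exchange}
If $F$ is a system for $S$, and $F^-$ is obtained from it by discarding $F_A$, then
$$
\Phi(F)=\Phi(F^-)+c_B\cdot F_A .
$$
\end{lemma}

\begin{proof}
The central triple points on $F_A$ give
$$
t(F)-t(F^-)=\sum_{B=B'B''}(F_{B'}\cap F_{B''})\cdot F_A .
$$
Next fix $s\in B$ and write $B=B'sB''$, allowing empty factors. Let $w_s$ and $v_s$ be the words along $K_s$ for $F$ and $F^-$ respectively. A monomial cannot contain $h_A$ twice, so
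$$
(w_s-v_s)\,v_s^{-1}=\sum_{x\in K_s\cap F_A}n_x\,v_s(x)\,h_A\,v_s(x)^{-1},
$$
where $n_x$ is the intersection number at $x$. Compare the coefficients of the interval $s+1\cdots s-1=B''AB'$ on the two sides.

On the right we get $\sum n_x\,v_s(x)[B'']\,v_s(x)^{-1}[B']$, which is $K_s^B\cdot F_A$. On the left we get $\sum(w_s-v_s)[P]\,v_s^{-1}[Q]$, summed over $PQ=B''AB'$ with $Q$ possibly empty. Only terms with $P\supseteq A$ contribute. For these, $C=Qs$ is a subinterval of $B$ ending at $s$, and $P=C^c$. By \eqref{inverse}, such a term equals $\lambda_C(e_C(F)-e_C(F^-))$.

If $C\not\subseteq B$, then $C^c$ does not contain $A$, and so $e_C(F)=e_C(F^-)$. Summing over $s\in B$ therefore gives
$$
\sum_C\lambda_C\bigl(e_C(F)-e_C(F^-)\bigr)=\sum_{s\in B}K_s^B\cdot F_A .
$$
Subtract the formula for $t(F)-t(F^-)$ and use \eqref{cdef}.
\end{proof}

\subsection*{The formulas (1) and (5)}
With the notation of Lemma~\ref{exchange}, use Lemma~\ref{extend} to add a surface $F_B$ to $F$. Then $F'=F^-\cup\{F_B\}$ is a system for $S'$. Applying Lemma~\ref{exchange} to both $F$ and $F'$ gives
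$$
\Phi(F)-\Phi(F')=c_B\cdot F_A-c_A\cdot F_B .
$$
By \eqref{leibniz}, this is the total count of the $0$-chain $\partial(F_A\cap F_B)$, which is zero.

If some member of $S$ contains $r$, choose $A$ maximal among such members. It is maximal in $S$, and the exchange reduces the number of members containing $r$. After finitely many exchanges we reach a system $F^0$ for the polarization of all intervals that omit $r$, with $\Phi(F^0)=\Phi(F)$.

No label of $F^0$ contains $r$. Hence $t(F^0)=0$, and $e_C(F^0)=0$ when $r\notin C$. When $r\in C$, Lemma~\ref{holonomy} gives $e_C(F^0)=\mu_{C^cs}$. Thus
$$
\Phi(F)=\sum_C\lambda_C\nu_C=\mu_{1\cdots r}+\sum_{|C|\ge2}\lambda_C\nu_C .
$$
In the based case this is (5), and in the unbased case it is (1).

\subsection*{Removing the triple points}
To prove (2), start with connected Seifert surfaces in general position, and add the other surfaces in order of weight. Place each $F_J$, away from $c_J$, in general position with respect to all earlier surfaces, whatever their labels. Then no point lies on four surfaces and on none of their four chains $c_J$.

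Let $x\in F_A\cap F_B\cap F_C$ be a central triple point. We claim that no other surface contains $x$. By general position, $x$ lies on none of $K$, $c_A$, $c_B$, $c_C$. If $F_J$ is a fourth surface through $x$ of least weight, it follows that $x\in c_J$. Then $x\in F_{J'}\cap F_{J''}$ for some factorization $J=J'J''$. By minimality, $J'$ and $J''$ are two of $A,B,C$. So $J$ is the complement of the third, contradicting $J\in S$.

We now remove $x$ by a \emph{finger move}. Let $s$ be the first index of $A$. Let $E_0\subset F_A$ be a small disk about $x$, on which $F_A$ has multiplicity $n$. Join $K_s-p_s$ to $\partial E_0$ by a thin band along a generic arc $\gamma$, so that the band meets $K\cup F_s\cup E_0$ only at its ends. This is possible since $S^3-K-F_s$ is connected. The band and $E_0$ form a disk $E$. Orient it so that $K_s'=K_s+\partial E$ is the result of pushing $K_s$ across $E$. The new link is isotopic to $K$.

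For $y\in E$, let $w(y)$ be the word spelled by going along $K_s$ from $p_s$ to the band and then within $E$ to $y$, using the surfaces whose labels omit $s$. For $J\in S$, let $E^J$ be the chain carried by $E$ with multiplicity
$$
\bigl(w(y)^{-1}h_s\,w(y)\bigr)[J]
$$
at $y$. This is independent of the path in $E$. Indeed, circling $x$ alters the word only by terms containing $h_Bh_C$ or $h_Ch_B$, and neither $BC$ nor $CB$ is a subinterval of a member of $S$.

Put $F_J'=F_J+E^J$, and let $c_J'$ be defined by \eqref{cdef} for the new link and surfaces. The multiplicities on $E$ jump according to \eqref{jump}, while those on the rest of the link are unchanged. Hence
$$
\partial E^J=(K_s')^J-K_s^J-\sum_{J=J'J''}\bigl(E^{J'}\cap F_{J''}+F_{J'}\cap E^{J''}\bigr)=c_J'-c_J .
$$
So $F'$ is a system for the new link.

It remains to choose the band so that $E^A$ cancels $F_A$ on $E_0$. If $A=\{s\}$, give the band a half twist if necessary, so that $E$ and $F_s$ orient $E_0$ oppositely. If $A=sA'$ with $A'$ nonempty, then $E^A$ has the constant multiplicity $w(y)[A']$ on $E_0$. By Lemma~\ref{holonomy}, for each $i\in A'$ some loop in $S^3-K-F_s$ is sent by $\rho_{A'}$ to a conjugate of $1+h_i$. The iterated commutator of these loops, taken in the order of $A'$, is sent to the central element $1+h_{A'}$. Inserting a suitable power of it into $\gamma$ gives $w(y)[A']$ any desired value, in particular the one that cancels $n$.

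In both cases $F_s'$ is again a connected Seifert surface, and the other weight one surfaces are unchanged. A new central triple point would lie on some $E^J$ and on two surfaces with disjoint labels omitting $s$. The only such point of $E$ is $x$. There the two labels are $B$ and $C$, which forces $J=A$, and $F_A'$ misses $x$. So $x$ has been removed and no central triple point has been created. The remaining ones still lie on only three surfaces, since $E$ avoids them. Repeating the move proves (2).

\subsection*{Clearing the link}
To prove (3), construct the surfaces in order of weight. Since $S$ contains all intervals of weight one, each $J\in S$ has $|J|\le r-2$. Suppose that the surfaces for the proper subintervals of $J$ are as required, and let $F_J$ be any extension. For $s\notin J$, Lemma~\ref{holonomy} gives
\begin{equation}\label{linking}
\lk(K_s,c_J)=K_s\cdot F_J=w_s[J]=\mu_{Js},
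\end{equation}
which is zero in $R$. These linking numbers detect $H_1(S^3-K_{J^c};R)$, so $F_J$ can be rechosen in $S^3-K_{J^c}$. At the end all the words $w_s$ are empty, and so $m(F)=0$.

\subsection*{Sharpness}
To prove (4), suppose that $T$ omits $A$ and $B=A^c$. We may enlarge $T$ to the family of all intervals containing neither $A$ nor $B$. Its members are the proper subintervals of $A$ and of $B$, and the \emph{mixed} intervals, which consist of a proper final part of one followed by a proper initial part of the other.

Let $K_A\cup\alpha$ be a link of $|A|+1$ components whose proper sublinks are all trivial and for which $\mb_{A\alpha}=\pm1$. Milnor's chains \cite{milnor54} are such links; for $|A|=1$ take the Hopf link. The exterior $V_A$ of $\alpha$ is a solid torus containing $K_A$. Apply \eqref{linking} inductively to this link, with $K_s=\alpha$. It shows that the surfaces $F_J$ for $J\subsetneq A$ can be chosen in $V_A$, and that the cycle $c_A$ then generates $H_1(V_A)$. Construct $K_B\subset V_B$ and its surfaces in the same way.

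In the disjoint union $V_A\sqcup V_B$, set $F_J=0$ for all mixed $J$. This is a system for $T$. Indeed, for mixed $J$ each $K_s^J$ vanishes, because $w_s(x)$ involves the indices of only one of $A$ and $B$. Each double curve in \eqref{cdef} also vanishes, because it involves either a mixed surface or surfaces in different solid tori.

Embed $V_A\sqcup V_B$ in $S^3$ in two ways, each standard on each solid torus, so that the cores form an unlink in one case and a Hopf link in the other. The two resulting links have identical systems for $T$. If a component of $K_A$ is deleted, the others bound disjoint disks in $V_A$, and similarly for $K_B$. So all proper sublinks of both links are trivial, and $\delta=0$.

Finally, consider the polarization consisting of $A$, the proper subintervals of $A$ and $B$, and the mixed intervals that begin in $A$. The interval $A$ is maximal in it. Choose any $F_A$ bounded by $c_A$ in $S^3$. The other surfaces form a system $F^-$ with $m(F^-)=t(F^-)=0$, since every term would involve a mixed surface or both solid tori. By (1) and Lemma~\ref{exchange},
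$$
\mb_{1\cdots r}=c_B\cdot F_A=\lk(c_A,c_B).
$$
This is $0$ for the first embedding and $\pm1$ for the second. The proof of the theorem is complete.
\qed

\begin{finalremarks}
(1) The definitions of $m$ and $t$ depend only on the cyclic order of the indices. So part (1) displays the cyclic symmetry of $\mb_I$ directly, and for odd $r$ the balanced formula is symmetric term by term.

(2) Part (5) concerns the sequence read along $\Gamma$. For another ordering one chooses another circle through the same points. This conjugates each pair $m_s,l_s$ by a fixed word in the loops encircling the $p_i$ in $\partial Y$, which are commutators of $m_i$ and $l_i$. Each Milnor number therefore changes by a polynomial in shorter ones. Thus (5) computes recursively, as integers, all Milnor numbers of a based link with distinct indices. For repeated indices it computes the integer lift determined by a basing of the link of parallels.

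(3) For Seifert surfaces, \cite{dnop} proves a converse to the Mellor--Melvin formula: links with the same linking numbers and the same refined triple linking numbers have homeomorphic surface systems. No such converse is proved here. It would be interesting to know whether agreement of suitably refined invariants through length $2k+1$ forces two links to have homeomorphic systems of weight $k$.
\end{finalremarks}

\end{document}
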